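\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\proofend}{\hfill$\square$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On a problem of Hauke-Treuer and Munsch:\\ GCD sums and rough numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma(N,T)$ denote the supremum of $N^{-1}\sum_{m,n}\gcd(m,n)/\sqrt{mn}$ over all sets of $N$ positive integers with no prime factor below $T$. In connection with Diophantine approximation with restricted denominators, Hauke-Treuer and Munsch asked how fast $T$ must grow for $\Gamma(N,T)$ to stay bounded. We prove that $\Gamma(N,T)-1\asymp \exp\big(\sqrt{8\log N/\log T}\,\big)/\log N$ throughout a wide range of $T$. It follows that $\Gamma(N,T)$ is bounded if and only if $\log T\ge 8\log N/(\log\log N+O(1))^2$, which solves the problem. We also determine the order of the corresponding spectral norms, and the threshold for square-free integers.
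\end{abstract}

\section{Introduction}

\subsection{A problem of Hauke-Treuer and Munsch}

The {\em GCD sum} of a finite set $\cM$ of positive integers is
$$
S(\cM):=\sum_{m,n\in\cM}\frac{\gcd(m,n)}{\sqrt{mn}} .
$$
Sums of this kind go back to G\'al \cite{Gal}. They control the overlaps of the sets $\{\alpha:\|m\alpha\|<\delta\}$, $m\in\cM$, where $\|\cdot\|$ is the distance to the nearest integer. They therefore arise whenever one tries to prove quasi-independence for approximation by fractions with denominators in a given set. The diagonal terms contribute $\#\cM$, and one would like the other terms to contribute no more. In general they contribute much more. After work of Dyer and Harman \cite{DH}, Aistleitner, Berkes and Seip \cite{ABS} and Bondarenko and Seip \cite{BS1,BS2}, it was shown by de la Bret\`eche and Tenenbaum \cite{BT} that
$$
\sup_{\#\cM=N}\frac{S(\cM)}{N}=\exp\left((2\sqrt2+o(1))\sqrt{\frac{\log N\,\log\log\log N}{\log\log N}}\right).
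$$

In metric problems the small primes can be sieved out of the numerators, as in \cite{AEM,HM}. Sieving up to $T$ costs a factor $\log T$. It leaves a GCD sum over {\em $T$-rough} integers, that is, positive integers with no prime factor less than $T$. Accordingly, put
$$
\Gamma(N,T):=\sup\big\{S(\cM)/N:\ \cM \text{ is a set of $N$ integers, all $T$-rough}\big\}.
$$
The following is the Open Problem posed in \cite[\S1.4]{HM}.

\medskip
\noindent{\bf Problem.} {\em Determine the growth conditions on a function $T=T(N)$ under which}
\begin{equation}\label{bounded}
\limsup_{N\to\infty}\Gamma(N,T(N))<\infty .
\end{equation}

Our main result, Theorem \ref{t1}, implies that (\ref{bounded}) holds if and only if there is a constant $C\ge0$ such that
\begin{equation}\label{answer}
\log T(N)\ \ge\ \frac{8\log N}{(\log\log N+C)^2}\qquad\text{for all large } N .
\end{equation}

\noindent{\em Remarks:}
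\begin{enumerate}[(i)]
\item Hauke-Treuer and Munsch proved that (\ref{bounded}) holds when $\log T=20\log N/\log\log N$ and fails when $\log T=(\log N)^{1-\varepsilon}$; see \cite[Theorems 8 and 9]{HM}. They point out that their method cannot improve the first of these results, apart from the constant $20$.
\item No regularity is assumed of $T(N)$, and no bound is imposed on the size of the elements of $\cM$.
\item For sets of square-free integers the threshold is different. The constant $8$ becomes $4$ and a third logarithm appears; see \S\ref{sqfree}.
\end{enumerate}

\section{The sums $\Gamma(N,T)$ and our approach}

Throughout, $u:=\log N/\log T$. All implied constants are absolute unless stated otherwise.

\subsection{The order of magnitude of $\Gamma(N,T)-1$}

We determine the off-diagonal contribution up to a constant factor, whether it is large or small, in the range
\begin{equation}\label{range}
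(\log N)^{1/3}\log\log N\ \le\ \log T\ \le\ \log N .
\end{equation}

\begin{theorem}\label{t1}
For all sufficiently large $N$ and all $T$ satisfying {\rm(\ref{range})},
$$
\Gamma(N,T)-1\ \asymp\ \frac{e^{\sqrt{8u}}}{\log N} .
$$
\end{theorem}

\begin{corollary}\label{c1}
Let $T(N)>1$ be an arbitrary function. Then {\rm(\ref{bounded})} holds if and only if $\sqrt{8u}-\log\log N$ is bounded above. Moreover, $\Gamma(N,T(N))\to1$ if and only if $\sqrt{8u}-\log\log N\to-\infty$.
\end{corollary}

\noindent{\em Proof.} For those $N$ for which (\ref{range}) holds, this is Theorem \ref{t1}. Both $\Gamma(N,T)$ and $u$ are non-increasing in $T$. At the lower end of (\ref{range}), both $\Gamma(N,T)$ and $\sqrt{8u}-\log\log N$ tend to infinity. At the upper end they tend to $1$ and $-\infty$ respectively. This accounts for the remaining $N$. \proofend

The first condition in the corollary is equivalent to (\ref{answer}).

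\subsection{The approach}

Both halves of the proof use the same weight $g(p)=1/(p^{\eta}-1)$, for a suitable small $\eta$. For the upper bound we first rearrange $\cM$ until the size of each element is controlled by $N$. A weighted Cauchy--Schwarz inequality then gives the correct order of the spectral norm, which exceeds $\Gamma(N,T)-1$ by a factor of order $1/\eta$. We recover this factor by ordering the cofactors $m/\gcd(m,n)$ according to a modified size, and showing that their weight cannot concentrate on one range $[Y,eY]$ of that size. For the lower bound we use $g$ to build a random pair of integers, and we take $\cM$ to be a level set of the modified size.

Several ingredients have a history. Rearranging a set so that it is closed under taking divisors is due to G\'al \cite{Gal}. The replacement of large primes by smaller ones, followed by a weighted Cauchy--Schwarz inequality, is the method of Bondarenko and Seip \cite{BS1} for square-free sets. That a factor $\sqrt2$ is gained in the exponent by letting each prime power move both up and down was found by de la Bret\`eche and Tenenbaum \cite{BT}. These works lose far more than a power of $\log N$, whereas the threshold (\ref{answer}) is determined by the factor $1/\log N$ in Theorem \ref{t1}. The additions made here are the exact choice of weight, the concentration estimate of Lemma \ref{conc}, and the construction of \S\ref{lower}.

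\section{Sums of prescribed order and spectral norms}

Theorem \ref{t1} shows how the sums behave on either side of the threshold. Every power of $\log N$ with exponent greater than $-1$ occurs.

\begin{corollary}
Fix $c>0$ and let $\log T=c\log N/(\log\log N)^2$. Then, for all $N$ that are large in terms of $c$,
$$
\Gamma(N,T)-1\ \asymp\ (\log N)^{\sqrt{8/c}\,-1}.
$$
\end{corollary}

For a finitely supported function $f\ge0$ on the positive integers, write
$$
S(f):=\sum_{m,n}f(m)f(n)\frac{\gcd(m,n)}{\sqrt{mn}},\qquad \|f\|_2^2:=\sum_m f(m)^2 .
$$
Let $\Lambda(N,T)$ be the supremum of $S(f)/\|f\|_2^2$ over all non-zero $f\ge0$ supported on at most $N$ integers, all $T$-rough. This is the supremum of the spectral norms of the corresponding GCD matrices. It is observed in \cite[\S1.4]{HM} that $\Lambda(N,T)$ is unbounded whenever $T=N^{o(1)}$. Our argument gives its order.

\begin{theorem}\label{t2}
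For all sufficiently large $N$ and all $T$ satisfying {\rm(\ref{range})}, we have $\Lambda(N,T)\asymp e^{\sqrt{8u}}/\sqrt u$.
\end{theorem}

\section{Preliminaries}

\subsection{Parameters}

From now on $N$ is large and (\ref{range}) holds. We treat arbitrary integers and square-free integers together, by means of a parameter $\kappa\in\{1,2\}$. Put $\Gamma_2:=\Gamma(N,T)$ and $\Lambda_2:=\Lambda(N,T)$. Let $\Gamma_1$ and $\Lambda_1$ be the same suprema taken over square-free integers only. Define
$$
\ell:=\log N,\qquad L:=\frac{\ell}{\log2},\qquad \lambda:=\sqrt{u/\kappa},\qquad \eta:=\frac1{\lambda\log T}=\frac{\kappa\lambda}{\ell}.
$$
By (\ref{range}) we have $1\le u\le\ell^{2/3}/\log\ell$. Hence, uniformly as $N\to\infty$,
\begin{equation}\label{small}
\eta\ge1/\ell,\qquad \eta\,u\log\ell=o(1),\qquad \log\ell=o(\log T).
\end{equation}
The letter $p$ denotes a prime. Put
$$
g(p):=\frac1{p^\eta-1},\qquad W:=\exp\Big(\kappa\sum_{p\ge T}\frac{g(p)}p\Big),\qquad H:=N^\eta W .
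$$
The function $g$ is decreasing, $g(T)\le\lambda$, and
\begin{equation}\label{g}
1+1/g(p)=p^\eta .
\end{equation}
By Mertens' theorem and partial summation,
$$
\sum_{p\ge T}\frac{g(p)}p=\int_{1/\lambda}^\infty\frac{dy}{y(e^y-1)}+O\Big(\frac{\lambda}{\log T}\Big)=\lambda-\tfrac12\log\lambda+O(1).
$$
Since $N^\eta=e^{\kappa\lambda}$, it follows that
\begin{equation}\label{H}
W\asymp e^{\kappa\lambda}\lambda^{-\kappa/2},\qquad H\asymp e^{\sqrt{4\kappa u}}\,u^{-\kappa/4},\qquad \eta H\asymp \frac{e^{\sqrt{4\kappa u}}\,u^{(2-\kappa)/4}}{\log N}.
\end{equation}
We shall prove that, for $\kappa=1$ and $\kappa=2$,
\begin{equation}\label{goal}
\Gamma_\kappa-1\asymp\eta H\qquad\text{and}\qquad\Lambda_\kappa\asymp H .
\end{equation}
The case $\kappa=2$ gives Theorems \ref{t1} and \ref{t2}. Note that $\eta H\ge1/\ell$.

\subsection{Sets of symbols}\label{symbols}

A {\em symbol} is a pair $\omega=(p,s)$ with $p\ge T$, where $s=1$ if $\kappa=1$ and $s\in\{1,-1\}$ if $\kappa=2$. We write $p(\omega):=p$. List the symbols as $\omega_1,\omega_2,\dots$ in such a way that $p(\omega_r)$ is non-decreasing. The {\em rank} $r(\omega)$ is the position of $\omega$ in this list. For finite sets of symbols $x$ and $y$, put
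$$
h(x):=\prod_{\omega\in x}p(\omega),\qquad K(x,y):=h(x\triangle y)^{-1/2}=\frac{h(x\cap y)}{\sqrt{h(x)h(y)}} .
$$

Call $x$ {\em admissible} if its symbols have distinct primes. An admissible set is the same thing as a finitely supported vector $(x_p)_{p\ge T}$ with entries in $\{0,1\}$ if $\kappa=1$, and in $\{0,1,-1\}$ if $\kappa=2$. For admissible sets, $K(x,y)=\prod_pp^{-|x_p-y_p|/2}$. Given a finite set $\cP$ of primes $p\ge T$, we attach to each admissible $x$ supported on $\cP$ the $T$-rough integer
\begin{equation}\label{embed}
m(x):=\prod_{p\in\cP}p^{\,x_p+\kappa-1}.
\end{equation}
This map is injective, its values are square-free if $\kappa=1$, and
$$
K(x,y)=\frac{\gcd(m(x),m(y))}{\sqrt{m(x)m(y)}} .
$$

\subsection{Two classical inequalities}

The first is a rearrangement inequality \cite[Theorem 371]{HLP}. For a finitely supported $f:\Z\to[0,\infty)$, let $f^+$ be the rearrangement of $f$ with
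$$
f^+(0)\ge f^+(1)\ge f^+(-1)\ge f^+(2)\ge f^+(-2)\ge\cdots .
$$

\begin{lemma}\label{hlp}
Let $0<t<1$ and let $f_1,f_2:\Z\to[0,\infty)$ be finitely supported. Then
$$
\sum_{i,j}t^{|i-j|}f_1(i)f_2(j)\ \le\ \sum_{i,j}t^{|i-j|}f_1^+(i)f_2^+(j).
$$
\end{lemma}

The second is the Berry--Esseen theorem for bounded summands \cite[\S XVI.5]{Feller}.

\begin{lemma}\label{be}
Let $\xi$ be a finite sum of independent random variables with values in $[0,b]$, and suppose that $\xi$ has variance $s^2>0$. Let $\xi'$ be a Gaussian variable with the same mean and variance. Then $|\PP(\xi\in I)-\PP(\xi'\in I)|\ll b/s$ for every interval $I$.
\end{lemma}

\section{Proof of Theorems \ref{t1} and \ref{t2}: the upper bounds}

\subsection{A reduction to sets of symbols}

Call a function $f\ge0$ on finite sets of symbols {\em decreasing} if $f(d)\ge f(x)$ whenever $d\subseteq x$. If such a function has at most $N$ points in its support, then every set in the support has at most $L$ elements. Put
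$$
Q(f):=\sum_d\Big(\sum_{a:\ a\cap d=\emptyset}\frac{f(d\cup a)}{\sqrt{h(a)}}\Big)^2 .
$$

\begin{proposition}\label{prop}
Let $f$ be decreasing, with at most $N$ points in its support. Then $Q(f)\ll H\|f\|_2^2$. If $f$ is an indicator function, then $Q(f)\le(1+O(\eta H))\|f\|_2^2$.
\end{proposition}

We first show that the proposition implies the upper bounds in (\ref{goal}). Let $f\ge0$ be supported on at most $N$ integers, all $T$-rough, and all square-free if $\kappa=1$. Identify each integer with its vector of exponents, and regard $f$ as a function on $\Z^{\cP}$ for a finite set $\cP$ of primes $p\ge T$. Then
$$
S(f)=\sum_{v,w}f(v)f(w)K(v,w),\qquad\text{where}\quad K(v,w):=\prod_pp^{-|v_p-w_p|/2}.
$$

Fix $p$, and replace the restriction of $f$ to every line in the direction $p$ by its rearrangement. By Lemma \ref{hlp}, applied to each pair of lines, $S(f)$ does not decrease. Repeat this for the various $p$. The process terminates. Indeed, number the integers $0,1,-1,2,\dots$ as $0,1,2,3,\dots$, and let $n(v)$ be the sum of the numbers of the coordinates of $v$. Every step that changes $f$ lowers $\sum_vf(v)n(v)$, and only finitely many rearrangements of $f$ have this sum below a given bound.

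Write $d\preceq v$ if $d_p$ lies between $0$ and $v_p$, inclusive, for every $p$. We may now assume that $f(d)\ge f(v)$ whenever $d\preceq v$. In particular, every vector in the support has at most $L$ non-zero coordinates. If $\kappa=1$, the support is still contained in $\{0,1\}^{\cP}$.

Given $v$ and $w$, let $d_p$ be the median of $0,v_p,w_p$. Then $d\preceq v$, $d\preceq w$ and $K(v,w)=K(d,v)K(d,w)$. Therefore
$$
S(f)\le\sum_d\Big(\sum_{v\succeq d}K(d,v)f(v)\Big)^2 .
$$
For $v\succeq d$, define $e$ by $e_p=d_p$ if $d_p\ne0$ and $e_p=\operatorname{sgn}v_p$ otherwise. Then $d\preceq e\preceq v$, so that $K(d,v)=K(d,e)K(e,v)$ and $f(v)\le f(e)$. Moreover, $e$ and $v$ have the same non-zero positions. For a given $e$ with $f(e)>0$, the sum of $K(e,v)$ over the corresponding $v$ is thus at most $(1-T^{-1/2})^{-L}=1+O(1/\ell)$. Hence
\begin{equation}\label{red}
S(f)\le(1+O(1/\ell))\sum_d\Big(\sum_eK(d,e)f(e)\Big)^2,
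\end{equation}
where $e$ runs over the vectors obtained from $d$ by changing some (possibly none) of its zero coordinates to $\pm1$.

Every vector is uniquely of the form $z+x$, where $z$ consists of its coordinates of modulus at least $2$ and $x$ consists of those of modulus $1$. Put $f_z(x):=f(z+x)$ if $x$ is an admissible set of symbols avoiding the primes of $z$, and $f_z(x):=0$ for all other sets of symbols. Each $f_z$ is decreasing, and $\sum_z\|f_z\|_2^2=\|f\|_2^2$. If $f$ is an indicator function then so is each $f_z$. The vectors $d$ and $e$ in (\ref{red}) have the same part $z$, so (\ref{red}) says that
$$
S(f)\le(1+O(1/\ell))\sum_zQ(f_z).
$$
Proposition \ref{prop} now gives $\Lambda_\kappa\ll H$ and $\Gamma_\kappa-1\ll\eta H$.

\subsection{Proof of Proposition \ref{prop}}

\noindent{\em Step 1: shifting.} Fix $i<j$. For every $x$ containing neither $\omega_i$ nor $\omega_j$, exchange the values of $f$ at $x\cup\{\omega_i\}$ and $x\cup\{\omega_j\}$ if the second is the larger. The new function is again decreasing. We claim that $Q(f)$ does not go down.

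Put $t_i:=p(\omega_i)^{-1/2}\ge t_j:=p(\omega_j)^{-1/2}$, and fix $d$ containing neither symbol. Let $G_0,G_i,G_j,G_{ij}$ be the sums $\sum_af(d\cup a\cup c)\,h(a)^{-1/2}$ with $c=\emptyset$, $\{\omega_i\}$, $\{\omega_j\}$, $\{\omega_i,\omega_j\}$ respectively, where $a$ avoids $d$ and both symbols. The four sets $d\cup c$ contribute
$$
(G_0+t_iG_i+t_jG_j+t_it_jG_{ij})^2+(G_i+t_jG_{ij})^2+(G_j+t_iG_{ij})^2+G_{ij}^2
$$
to $Q(f)$. The exchange replaces $G_i,G_j$ by $G_i+\delta,\ G_j-\delta$, where $\delta\ge0$ and $G_i+\delta\ge G_j$. So the contribution increases by at least
$$
2\delta\,(t_i-t_j)(G_0-G_{ij})+2\delta\,(G_i+\delta-G_j).
$$
This is non-negative, because $G_0\ge G_{ij}$ for decreasing $f$.

A step that changes $f$ lowers $\sum_xf(x)\sum_{\omega\in x}r(\omega)$, so after finitely many steps no change is possible. We may therefore assume that the support $\cF$ of $f$ is closed under deleting a symbol, and under replacing a symbol by an absent one of smaller rank.

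\medskip
\noindent{\em Step 2: the members of $\cF$ are small.} Suppose that $x\in\cF$ has ranks $r_1<\dots<r_k$, and choose any $s_i$ with $1\le s_i\le r_i$. By treating $r_1,\dots,r_k$ in turn, with a replacement or a deletion, we see that $\{\omega_{s_1},\dots,\omega_{s_k}\}\in\cF$. Each set arises from at most $k^k\le L^k$ choices. Hence
\begin{equation}\label{ranks}
\prod_{\omega\in x}\frac{r(\omega)}L\le N\qquad(x\in\cF).
\end{equation}
By considering singletons we also see that only symbols of rank at most $N$ occur in $\cF$. For the rest of this section we discard all other symbols. Since $T\le N$, those that remain have $p(\omega)\le N^2$.

Call $\omega$ {\em low} if $r(\omega)\le T/\ell^2$, and {\em high} otherwise. Define
$$
\gamma(\omega):=\begin{cases}\ell&\text{if $\omega$ is low,}\\ g(p(\omega))&\text{if $\omega$ is high,}\end{cases}
\qquad\quad \gamma(a):=\prod_{\omega\in a}\gamma(\omega).
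$$
Then
\begin{equation}\label{total}
\sum_{\omega\ \mathrm{low}}\frac{\gamma(\omega)}{p(\omega)}\le\frac1\ell\qquad\text{and so}\qquad\sum_a\frac{\gamma(a)}{h(a)}\ll W .
\end{equation}

A high symbol with prime $p$ has rank at least $p/(2\ell^2)$. This is clear if $p\le2T$. If $p>2T$, the rank is at least $\pi(p)-\pi(p/2)\gg p/\ell$. Thus $T\le p\le3\ell^3\,r(\omega)/L$, and in particular $r(\omega)/L\ge T^{1/2}$.

Let $x\in\cF$, and let $x'\in\cF$ be its set of high symbols. By (\ref{ranks}), $x'$ has at most $2u$ elements and $h(x')\le N(3\ell^3)^{2u}$. Using (\ref{g}) and (\ref{small}), we obtain
\begin{equation}\label{divisors}
\sum_{a\subseteq x}\frac1{\gamma(a)}\ \le\ (1+1/\ell)^L\,h(x')^\eta\ \ll\ N^\eta\qquad(x\in\cF).
\end{equation}
The Cauchy--Schwarz inequality, together with (\ref{total}) and (\ref{divisors}), now gives
$$
Q(f)\le\Big(\sum_a\frac{\gamma(a)}{h(a)}\Big)\sum_xf(x)^2\sum_{a\subseteq x}\frac1{\gamma(a)}\ll H\|f\|_2^2 .
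$$
This is the first assertion of the proposition.

\medskip
\noindent{\em Step 3: indicator functions.} Define the {\em modified size} of a set $a$ by $\sigma(a):=h(a)/\gamma(a)^2$. The additional factor $\eta$ comes from the following estimate, which is proved in \S\ref{concproof}.

\begin{lemma}[Concentration estimate]\label{conc}
For every $Y>0$,
$$
\sum_{b\ne\emptyset:\ Y\le\sigma(b)\le eY}\frac{\gamma(b)}{h(b)}\ \ll\ \eta W .
$$
\end{lemma}

Let $f$ be the indicator function of $\cF$. Then $Q(f)$ is the sum of $(h(a)h(b))^{-1/2}$ over the triples $(d,a,b)$ in which $a$ and $b$ are disjoint from $d$ and $d\cup a,\,d\cup b\in\cF$. The triples with $a=b=\emptyset$ contribute $\#\cF$. Those in which exactly one of $a,b$ is empty contribute at most
$$
2\,\#\cF\,\big((1+T^{-1/2})^L-1\big)\ll\#\cF/\ell .
$$
In the remaining triples we may assume that $\sigma(b)\le\sigma(a)$, at the cost of a factor $2$. We use the identity
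$$
\frac1{\sqrt{h(a)h(b)}}=\frac1{\gamma(a)}\cdot\frac{\gamma(b)}{h(b)}\cdot\sqrt{\frac{\sigma(b)}{\sigma(a)}} .
$$
Fix $x=d\cup a$ and $a$. By Lemma \ref{conc}, with $Y=e^{-k}\sigma(a)$ for $k=1,2,\dots$, the sum of the right-hand side over all non-empty $b$ with $\sigma(b)\le\sigma(a)$ is $\ll\eta W/\gamma(a)$. By (\ref{divisors}), these triples therefore contribute
$$
\ll\eta W\sum_{x\in\cF}\sum_{a\subseteq x}\frac1{\gamma(a)}\ll\eta H\,\#\cF .
$$
This proves the second assertion. \proofend

\subsection{Proof of Lemma \ref{conc}: the concentration estimate}\label{concproof}

By (\ref{total}), the sets $b$ that consist of low symbols only contribute at most $e^{1/\ell}-1\ll\eta W$. For any other $b$, the symbol $\omega\in b$ of largest rank is high. Put $P_j:=T^{2^j}$ for $j\ge0$, and consider those $b$ for which $P_j\le p(\omega)<P_j^2$.

Fix $b'=b\setminus\{\omega\}$. The condition on $\sigma(b)$ confines $p/g(p)^2$, where $p=p(\omega)$, to an interval of the form $[Y',eY']$. Since $g$ is decreasing, $p$ is confined to an interval $[P,eP]$ with $P\ge P_j$. The sum of $g(p)/p$ over the possible $\omega$ is therefore $\ll g(P_j)/\log P_j$.

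All the primes of $b'$ are less than $P_j^2$. Hence the sum of $\gamma(b')/h(b')$ over the possible $b'$ is
$$
\ll\exp\Big(\kappa\sum_{T\le p<P_j^2}\frac{g(p)}p\Big)\le W\exp\Big(-\sum_{P_j^2\le p<P_j^4}\frac{g(p)}p\Big)\le W\exp\big(-\tfrac12g(P_j^4)\big).
$$
With $y_j:=\eta\log P_j=2^j/\lambda$, the total over all $j$ is
$$
\ll\eta W\sum_{j\ge0}\frac1{y_j(e^{y_j}-1)}\exp\Big(-\frac1{2(e^{4y_j}-1)}\Big)\ll\eta W\sum_{j\ge0}\min\{y_j,y_j^{-1}\}\ll\eta W .
$$
\proofend

\section{Proof of Theorems \ref{t1} and \ref{t2}: the lower bounds}\label{lower}

\subsection{Two reductions}

For the lower bound on $\Gamma_\kappa$, it suffices to find a set $\cM$ of the required type with $1\le n:=\#\cM\le N$ and $S(\cM)-n\gg\eta Hn$. Indeed, take the union of $\lfloor N/n\rfloor$ dilates $q\cM$, by distinct large primes $q$, and complete it to a set of $N$ elements with further large primes. The off-diagonal terms of the new set add up to at least $\lfloor N/n\rfloor(S(\cM)-n)\gg\eta HN$.

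We may also assume that $\lambda$ exceeds any given absolute constant $\lambda_0$. For if $\lambda\le\lambda_0$, then $H\asymp1$ and $\eta H\asymp1/\ell$. Trivially $\Lambda_\kappa\ge1$. Since $T\le N$, the first $N$ primes $p\ge T$ are all $\ll N\ell$. For this set of primes, $S(\cM)-N\gg N/\ell$.

\subsection{The construction}

\noindent{\em Step 1: a random pair.} Let $\cP$ be the set of primes in $[T,T^\lambda]$, and put $w_p:=\log(p/g(p)^2)$. For $p\in\cP$ we have $1/\lambda\le\eta\log p\le1$, and so
\begin{equation}\label{sizes}
g(p)\asymp\frac1{\eta\log p},\qquad\frac12\le g(p)\le\lambda,\qquad\frac12\log p\le w_p\le2\log p\le\frac2\eta .
\end{equation}
In what follows, $x$ and $y$ are admissible sets supported on $\cP$. We write $p\mid x$ if $x$ contains a symbol with prime $p$. Put
$$
U(x):=\sum_{p\mid x}w_p,\qquad f(x):=e^{-U(x)/2}=\prod_{p\mid x}\frac{g(p)}{\sqrt p}.
$$

We define a random pair $(X,Y)$ of such sets by making an independent choice for each $p\in\cP$. Write $g=g(p)$ and $Z_p:=1+\kappa(2g+g^2)/p$. With probability $1/Z_p$, neither set receives a symbol with prime $p$. Otherwise exactly one of the $\kappa$ symbols with prime $p$ is used. Each of them is
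\begin{center}
\begin{tabular}{ll}
put in $X$ only & with probability $g/(pZ_p)$,\\
put in $Y$ only & with probability $g/(pZ_p)$,\\
put in both sets & with probability $g^2/(pZ_p)$.
\end{tabular}
\end{center}
Let $Z:=\prod_{p\in\cP}Z_p$. By (\ref{sizes}),
\begin{equation}\label{Z}
\log Z\ll\sum_{p\in\cP}\frac{g(p)^2}p\ll\lambda^2\le u .
\end{equation}
Comparing the factors prime by prime, and using (\ref{g}), we find that
\begin{align}
Z\,\PP(X=x,\,Y=y)&\le K(x,y)f(x)f(y),\label{joint}\\
Z\,\PP(X=x)&=f(x)^2\,h(x)^\eta\prod_{p\in\cP,\ p\nmid x}\Big(1+\frac{\kappa g(p)}p\Big).\label{marginal}
\end{align}
The sum of $g(p)/p$ over $p>T^\lambda$ is $O(1)$. Hence $\prod_{p\in\cP}(1+\kappa g(p)/p)\asymp W$, and similarly
\begin{equation}\label{nested}
\PP(X\subseteq Y)=\PP(Y\subseteq X)=\prod_{p\in\cP}\Big(1-\frac{\kappa g(p)}{pZ_p}\Big)\asymp\frac1W .
\end{equation}

\medskip
\noindent{\em Step 2: the distribution of $U$.} Put
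$$
V:=\tfrac12\big(U(X)+U(Y)\big)=\sum_{p\in\cP}V_p,\qquad\Delta:=U(X)-U(Y)=\sum_{p\in\cP}\Delta_p,
$$
where $V_p\in\{0,w_p/2,w_p\}$ and $\Delta_p\in\{0,\pm w_p\}$ are the contributions of the prime $p$. We have $w_p=\log p+O(\log\lambda)$ and $Z_p=1+O(\lambda^2/T)$. As a function of $\log p$, the weight $g$ has derivative $-\eta(g+g^2)$. So Mertens' theorem, (\ref{Z}) and (\ref{small}) give
\begin{align}
\EE V&=\kappa\sum_{p\in\cP}\frac{(g(p)+g(p)^2)\,w_p}{pZ_p}
=\frac\kappa\eta\big(g(T)-g(T^\lambda)\big)+O(\lambda^2\log\lambda)\notag\\
&=\frac{\kappa\lambda+O(1)}{\eta}=\ell+O(1/\eta).\label{mean}
\end{align}

Put $\rho:=(\log\lambda)^{-1/2}$. By (\ref{sizes}), the variance of $V_p$ is $\asymp1/(p\eta^2)$, and the same is true of the contribution of $p$ to $U(X)$. Also $\sum_{p\in\cP}1/p=\log\lambda+o(1)$. Thus each of the variables $V$, $V-V_p$ and $U(X)$ has standard deviation $\asymp1/(\rho\eta)$, and is a sum of independent terms with values in $[0,2/\eta]$.

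Lemma \ref{be} now has two consequences. First, if $\xi$ is any one of these variables and $I$ is an interval of length $t/\eta$ with $t\ge1$, then
\begin{equation}\label{anti}
\PP(\xi\in I)\ll t\rho .
\end{equation}
Secondly, there is an absolute constant $A\ge1$ such that
\begin{equation}\label{hit}
\PP(V\in I)\ge\rho
\end{equation}
for every interval $I$ of length $A/\eta$ lying within one standard deviation of $\EE V$.

\medskip
\noindent{\em Step 3: both sets fall in one window.} The value of $V_p$ determines $|\Delta_p|$. Given all the $V_p$, the signs of the non-zero $\Delta_p$ are independent and uniformly distributed. Furthermore, $V-V_p$ is independent of $(V_p,\Delta_p)$. So for any interval $I$ of length $A/\eta$, we have by (\ref{anti}) and (\ref{sizes}) that
$$
\EE\big[\Delta^2\,\mathbf 1_{V\in I}\big]=\sum_{p\in\cP}\EE\big[\Delta_p^2\,\mathbf 1_{V\in I}\big]\ll\rho\sum_{p\in\cP}\EE\Delta_p^2\ll\frac\rho\eta\sum_{p\in\cP}\frac{\log p}p\ll\frac\rho{\eta^2}.
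$$
By Markov's inequality there is an absolute constant $B$ such that, for every such $I$,
\begin{equation}\label{markov}
\PP(V\in I,\ |\Delta|>2B/\eta)\le\rho/4 .
\end{equation}

Now take
$$
I:=\Big[\ell-\frac{A+B+1}\eta,\ \ell-\frac{B+1}\eta\Big],\qquad I':=\Big[\ell-\frac{A+2B+1}\eta,\ \ell-\frac1\eta\Big],
$$
and let $\cF:=\{x:U(x)\in I'\}$. If $\lambda_0$ is large enough, then (\ref{mean}) shows that (\ref{hit}) applies to $I$, and (\ref{H}) shows that the probabilities in (\ref{nested}) are at most $\rho/8$. If $V\in I$ and $|\Delta|\le2B/\eta$, then both $X$ and $Y$ lie in $\cF$. Call two sets {\em incomparable} if neither contains the other. By (\ref{hit}), (\ref{markov}) and (\ref{anti}),
\begin{equation}\label{window}
\PP(X,Y\in\cF\text{ and }X,Y\text{ are incomparable})\ \ge\ \rho/2\ \gg\ \PP(X\in\cF).
\end{equation}

In particular $\cF$ is not empty. By (\ref{Z}) and (\ref{small}),
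$$
\#\cF\le e^{\ell-1/\eta}\sum_xf(x)^2\le Ne^{-1/\eta}Z\le N .
$$
If $x\in\cF$, then (\ref{sizes}) shows that $x$ has at most $2u$ elements and that $\log h(x)\ge U(x)-4u=\ell-O(1/\eta)$. Therefore (\ref{marginal}) gives $Z\,\PP(X=x)\gg Hf(x)^2$. On multiplying (\ref{window}) by $Z$ and using (\ref{joint}), we obtain
\begin{equation}\label{form}
\sum_{\substack{x,y\in\cF\\ \text{incomparable}}}K(x,y)f(x)f(y)\ \gg\ H\sum_{x\in\cF}f(x)^2 .
\end{equation}
In view of (\ref{embed}), this proves that $\Lambda_\kappa\gg H$.

\medskip
\noindent{\em Step 4: passing to a level set.} Put $\varphi(d):=\prod_{\omega\in d}(p(\omega)-1)$, so that $\sum_{d\subseteq x}\varphi(d)=h(x)$. Define
$$
K'(x,y):=\frac1{\sqrt{h(x)h(y)}}\sum_{d\subsetneq x,\ d\subsetneq y}\varphi(d).
$$
This kernel is positive semi-definite, since each $d$ contributes a positive semi-definite kernel of rank at most one. We have $0\le K'\le K$, and $K'(x,y)=K(x,y)$ when $x$ and $y$ are incomparable. For $x\in\cF$ we also have $K'(x,x)=1-\varphi(x)/h(x)\le2u/T$.

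Divide $I'$ into $J\ll1/\eta$ intervals of length at most $1$, and let $\cF_1,\dots,\cF_J$ be the corresponding parts of $\cF$. By (\ref{form}) and the Cauchy--Schwarz inequality for $K'$,
$$
H\sum_{j=1}^J\sum_{x\in\cF_j}f(x)^2\ \ll\sum_{x,y\in\cF}K'(x,y)f(x)f(y)\ \le\ J\sum_{j=1}^J\sum_{x,y\in\cF_j}K'(x,y)f(x)f(y).
$$
On each $\cF_j$ the function $f$ varies by a factor of at most $e^{1/2}$. Hence some non-empty $\cF_j$ satisfies
$$
\sum_{x,y\in\cF_j}K'(x,y)\gg\eta H\,\#\cF_j .
$$
The diagonal terms can be removed, because $2u/T=o(1/\ell)$ and $\eta H\ge1/\ell$. Consequently the set $\cM:=\{m(x):x\in\cF_j\}$ has at most $N$ elements and satisfies
$$
S(\cM)-\#\cM=\sum_{\substack{x,y\in\cF_j\\x\ne y}}K(x,y)\gg\eta H\,\#\cM .
$$
This completes the proof of (\ref{goal}), and with it the proofs of Theorems \ref{t1} and \ref{t2}. \proofend

\section{Square-free rough numbers}\label{sqfree}

Write $\Gamma_1(N,T)$ and $\Lambda_1(N,T)$ for the suprema over square-free $T$-rough integers. The case $\kappa=1$ of (\ref{H}) and (\ref{goal}) reads as follows.

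\begin{theorem}\label{t3}
For all sufficiently large $N$ and all $T$ satisfying {\rm(\ref{range})},
$$
\Gamma_1(N,T)-1\asymp\frac{u^{1/4}e^{2\sqrt u}}{\log N}\qquad\text{and}\qquad\Lambda_1(N,T)\asymp\frac{e^{2\sqrt u}}{u^{1/4}} .
$$
\end{theorem}

The first of these quantities is bounded exactly when $2\sqrt u\le\log\log N-\frac12\log\log\log N+O(1)$. The argument used for Corollary \ref{c1} therefore yields the square-free threshold.

\begin{corollary}
Let $T(N)>1$ be an arbitrary function. Then $\Gamma_1(N,T(N))$ is bounded if and only if there is a constant $C\ge0$ such that, for all large $N$,
$$
\log T(N)\ \ge\ \frac{4\log N}{\big(\log\log N-\frac12\log\log\log N+C\big)^2}.
$$
\end{corollary}

\section{Concluding remarks}

\subsection{Approximation with restricted denominators}

Let $(a_n)$ be a strictly increasing sequence of positive integers. Suppose that $T$ is increasing, satisfies (\ref{bounded}), and has $\log T(n^2)=O(\log T(n))$. Let $\psi$ be decreasing, with $\sum_n\psi(n)/\log T(n)=\infty$. By \cite[Theorem 7]{HM}, for almost every $\alpha$ there are then infinitely many $n$ with $\|a_n\alpha\|\le\psi(n)$. Corollary \ref{c1} allows the choice $\log T(n)=8\log n/(\log\log n)^2$ for large $n$, for which the divergence condition becomes
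$$
\sum_n\frac{\psi(n)\,(\log\log n)^2}{\log n}=\infty .
$$
It also shows that no other choice of $T$ leads to a weaker condition. This identifies the limit of that theorem. We do not claim that the condition is best possible for the approximation problem itself.

\subsection{The range of $T$ and the critical window}

The lower limit in (\ref{range}) is used only through (\ref{small}). It ensures that factors of size $(\log N)^{O(u)}$ in the elements of a set may be ignored after raising to the power $\eta$. For much smaller $T$ these factors matter, and we do not expect Theorem \ref{t1} to hold without correction terms.

Finally, suppose that $\sqrt{8u}-\log\log N$ tends to a real number $t$. By Theorem \ref{t1}, every limit point of $\Gamma(N,T)$ lies between $1+c_1e^t$ and $1+c_2e^t$, where $c_1$ and $c_2$ are positive absolute constants. It seems likely that $\Gamma(N,T)\to1+ce^t$ for a single constant $c$, but we have not proved this.

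\end{document}
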